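# Comparison results for the relaxation time of Glauber dynamics on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres conjectured that the relaxation time of the Glauber dynamics for the ferromagnetic Ising model increases with each coupling constant. We prove this for every tree at every temperature, which solves a problem of Berger, Kenyon, Mossel and Peres. The result rests on a comparison of Gibbs samplers for Markov tree distributions, obtained by exchanging one bivariate law at a time. For arbitrary graphs, we show that the relaxation time is quasi-convex in each coupling. We also prove the conjecture for all graphs of bounded degree at high temperature, with a threshold independent of the number of vertices. The conjecture remains open for general graphs at general temperature. Three examples show that the assumptions of our comparison results cannot be dropped.

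**Keywords** Gibbs sampler, Glauber dynamics, Ising model, Markov tree distribution, positive dependence, spectral gap, supermodular order

## 1 Introduction

The Glauber dynamics, or Gibbs sampler, is a basic model of relaxation in statistical physics and a standard simulation method [8]. Its speed is measured by the relaxation time, the inverse of the spectral gap. In equilibrium, Griffiths' inequalities show that stronger ferromagnetic interactions produce stronger correlations. Much less is known about the corresponding statement for the dynamics.

For a finite graph $G=(V,E)$ with couplings $J=(J_e)_{e\in E}$, the Ising measure with free boundary and no field is
$$\mu_J(\sigma)\propto\exp\Big(\sum_{xy\in E}J_{xy}\sigma_x\sigma_y\Big),\qquad \sigma\in\{\pm1\}^V .$$
Each spin is resampled at rate one from its conditional law given the others. We write $\tau(G,J)$ for the relaxation time.

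**Conjecture 1.1 (Peres; see [10, Conjecture 2]).** *For every finite graph and all $J\ge0$, the relaxation time $\tau(G,J)$ is nondecreasing in each $J_e$.*

The conjecture also appears among the open problems in [8]. Nacu [10] proved it for cycles and paths. His proof uses that the generator preserves linear functions of the spins, which fails at vertices of degree three. Kargin [7] used exchangeability to prove monotonicity in the temperature on the complete graph.

Let $T^b_h$ be the $b$-ary tree of height $h$, with all couplings equal to $\beta$. Berger, Kenyon, Mossel and Peres [2, Theorem 1.4] showed that the exponent
$$\alpha_b(\beta):=\lim_{h\to\infty}\frac{\log\tau(T^b_h,\beta)}{\log|T^b_h|}$$
exists. They posed its monotonicity in $\beta$ as an open problem [2, Section 6]. The usual comparison of Dirichlet forms does not help here, because it loses a constant factor for each modified edge.

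The setting of Theorem 1.3 and Corollary 1.4 comes from the theory of dependence orders. Extending an argument of Hu and Pan [6] for chains, Ansari and Ritter [1] compare two Markov tree distributions with equal marginals by exchanging their bivariate laws one edge or one star at a time. In each step they integrate out the rest of the tree. The effect of an exchange is then governed by a mixed difference of the integrated test function, and supermodularity determines its sign. We also exchange one edge at a time, but in the Poincaré inequality. The same mixed difference turns out to be the only error term, and we show that it can be absorbed without any loss.

Our contributions are the following.

1. Theorem 1.3 compares the relaxation times of Markov tree distributions through conditions on single edges. For positively dependent binary variables, the condition is the supermodular order (Corollary 1.4).
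2. Theorem 1.5 proves Conjecture 1.1 for all trees and, more generally, for every bridge of every graph. Corollary 1.6 solves the problem from [2].
3. Proposition 3.1 reduces the general conjecture to the deletion of an edge. Theorem 3.2 proves it at high temperature on all graphs of bounded degree.

### 1.1 Main results

All state spaces are finite and all distributions are strictly positive. We write $\lambda(\mu)=1/\tau(\mu)$ for the spectral gap of the Gibbs sampler for $\mu$; see Section 2. We begin with a single exchange.

**Proposition 1.2 (Weakening the dependence between two blocks).** *Let $V=V_1\sqcup V_2$, let $\nu_i$ be a distribution of the coordinates in $V_i$, and put $\mu_0=\nu_1\otimes\nu_2$. Let $\mu_1=(1+g)\mu_0$ be a distribution with marginals $\nu_1$ and $\nu_2$, and put $\mu_t=(1+tg)\mu_0$. If $t\in[0,1]$ and $t\int g^2\,d\mu_0\le1$, then $\tau(\mu_t)\le\tau(\mu_1)$.*

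For a pair $(U,U')$ with joint law $p$ and marginals $p_1,p_2$, denote Pearson's mean square contingency by
$$\varphi^2(U,U')=\sum_{a,b}\frac{(p(a,b)-p_1(a)p_2(b))^2}{p_1(a)p_2(b)}.$$

**Theorem 1.3 (Ordering of relaxation times for Markov tree distributions).** *Let $X$ and $Y$ follow Markov tree distributions on the same finite tree, with the same univariate marginals $p_i$. Assume that for each edge $e=ij$ there is $t_e\in[0,1]$ such that*

1. *$\mathrm{law}(X_i,X_j)=t_e\,\mathrm{law}(Y_i,Y_j)+(1-t_e)\,p_i\otimes p_j$,*
2. *$t_e\,\varphi^2(Y_i,Y_j)\le1$.*

*Then $\tau(X)\le\tau(Y)$.*

For binary variables, the hypotheses become those of a supermodular comparison.

**Corollary 1.4 (Binary variables).** *Let $X$ and $Y$ follow $\{\pm1\}$-valued Markov tree distributions on the same finite tree. Assume for each edge $ij$ that*

1. *$X_j$ is stochastically increasing in $X_i$,*
2. *$(X_i,X_j)\le_{sm}(Y_i,Y_j)$.*

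*Then $\tau(X)\le\tau(Y)$.*

A bridge is an edge that lies on no cycle. The next theorem is our main result.

**Theorem 1.5 (Peres' conjecture for trees and bridges).** *Let $e$ be a bridge of a finite graph $G$. For all real values of the other couplings, $\tau(G,J)$ is nondecreasing in $J_e\in[0,\infty)$. If $G$ is connected and the other couplings are positive, it is strictly increasing. In particular, Conjecture 1.1 holds for every tree.*

**Corollary 1.6 (Monotonicity of the relaxation exponent).** *For every $b\ge2$, the function $\alpha_b$ is nondecreasing on $[0,\infty)$.*

**Remark 1.7.**

(a) In the setting of Theorem 1.3, cut the tree at $ij$. Let $F(a,b)$ be the expectation of a test function $f$ given the values $a,b$ at $i,j$. For binary variables, a change of the law on this edge changes $\mathbb Ef$ by a multiple of
$$F(+,+)-F(+,-)-F(-,+)+F(-,-).$$
In [1], this quantity is nonnegative because $f$ is supermodular. Here $f$ is arbitrary, and we use instead that the quantity only depends on the part of $f$ involving both sides of the cut. When the sides are independent, this part relaxes at least at twice the smaller of their two gaps.

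(b) The concavity of the Dirichlet form and the variance decomposition for mixtures are standard tools; see, e.g., [3, 4]. General bounds for mixtures lose a factor, whereas Proposition 1.2 does not.

(c) Theorem 1.3 also applies to the $q$-state Potts model on a tree. If an edge transmits its colour with probability $\theta$ and randomizes it otherwise, then $\varphi^2=(q-1)\theta^2$. Hence raising $\theta$ to $\theta'$ cannot decrease $\tau$ when $(q-1)\theta\theta'\le1$.

### 1.2 Structure of the paper

Section 2 collects notation and two auxiliary lemmas. Section 3 treats graphs with cycles, and Section 4 gives bounds for uncertain couplings. Section 5 contains the counterexamples. The proofs are in Appendix A.

## 2 Notation and basic concepts

### 2.1 Gibbs samplers

Let $\mu$ be a distribution on a finite product space indexed by $V$. The Gibbs sampler has generator $Lf=\sum_{z\in V}(\mathbb E_\mu[f\mid\sigma_{V\setminus z}]-f)$. Its Dirichlet form and spectral gap are
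$$\mathcal E_\mu(f)=\sum_{z\in V}\min_h\mathbb E_\mu(f-h)^2,\qquad \lambda(\mu)=\min_{f\text{ nonconstant}}\frac{\mathcal E_\mu(f)}{\mathrm{Var}_\mu f}.\tag{1}$$
In the term for $z$, the minimum runs over all functions $h$ that do not depend on $\sigma_z$.

**Lemma 2.1 (Mixtures and marginals).**

1. *For fixed $f$, the map $\mu\mapsto\mathcal E_\mu(f)$ is concave.*
2. *If $\nu$ is a marginal of $\mu$, then $\lambda(\nu)\ge\lambda(\mu)$.*

We also use the standard identity $\lambda(\nu_1\otimes\nu_2)=\min\{\lambda(\nu_1),\lambda(\nu_2)\}$.

### 2.2 Markov tree distributions and positive dependence

The Markov tree distribution with univariate laws $p_i$ and compatible bivariate laws $p_{ij}$ is
$$\mu(x)=\prod_ip_i(x_i)\prod_{ij\in E}k_{ij}(x_i,x_j),\qquad k_{ij}=\frac{p_{ij}}{p_i\otimes p_j}.\tag{2}$$
For binary variables, $k_{ij}=1+\rho_{ij}\hat x_i\hat x_j$, where $\hat x_i$ is the standardized variable and $\rho_{ij}$ is the correlation. Stochastic increasingness then means $\rho_{ij}\ge0$. Two binary pairs are ordered in the supermodular order $\le_{sm}$ if and only if their marginals agree and their correlations are ordered.

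For functions on $\{\pm1\}^V$, write $f=A_zf+\sigma_z\partial_zf$, where $A_zf$ and $\partial_zf$ do not depend on $\sigma_z$. The Ising generator is
$$L=\sum_z(m_z-\sigma_z)\partial_z,\qquad m_z=\tanh\Big(\sum_{v\sim z}J_{zv}\sigma_v\Big).\tag{3}$$
For $J\ge0$, the gap has an increasing eigenfunction. This observation is due to Peres [10, Lemma 3]. We need the following Perron–Frobenius refinement.

**Lemma 2.2 (The slowest mode).** *If $G$ is connected and $J>0$, then $\lambda$ is a simple eigenvalue of $-L$. Its eigenfunction $f$ is odd and can be chosen so that $\partial_xf>0$ everywhere, for all $x\in V$.*

## 3 Graphs with cycles

If $e$ lies on a cycle, its removal does not leave a product measure, so Proposition 1.2 does not apply. The following part of the argument survives.

**Proposition 3.1 (Quasi-convexity in one coupling).** *Let $G$ be any finite graph and $e$ an edge. Fix nonnegative couplings on the other edges, and let $\tau(t)$ be the relaxation time at $J_e=t$. Then*
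$$\tau(t)\le\max\{\tau(s),\tau(u)\}\qquad\text{for }0\le s\le t\le u.$$
*Consequently, Conjecture 1.1 holds if and only if deleting an edge never increases the relaxation time.*

**Theorem 3.2 (Peres' conjecture at high temperature).** *For $\Delta\ge2$, put $K=6\Delta(\Delta+1)$ and $\varepsilon=1/(16K^3)$. Let $G$ be a connected graph of maximal degree at most $\Delta$, and let $e$ be an edge. If all other couplings lie in $(0,\varepsilon]$, then $\tau(G,J)$ is strictly increasing in $J_e\in[0,\infty)$.*

**Remark 3.3.**

(a) By continuity, Conjecture 1.1 holds on $[0,\varepsilon]^E$ for every graph of maximal degree at most $\Delta$. This includes all boxes and tori in a fixed dimension. We have not optimized $\varepsilon$.

(b) The theorem does not follow from a first-order expansion. The couplings may have very different sizes, and the eigenfunction may be localized far from $e$. The derivative in $J_e$ is then arbitrarily small. We control it by a reduction to linear functions, in the spirit of Minlos [9], combined with an Euler trail argument.

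## 4 Robustness under uncertain couplings

Theorem 1.5 transfers upper bounds from homogeneous regular trees to irregular and disordered ones.

**Corollary 4.1 (The regular tree is the worst case).** *Let $T$ be a rooted tree of height at most $h$ in which each vertex has at most $b$ children. If $|J_e|\le\beta$ for all edges, then $\tau(T,J)\le\tau(T^b_h,\beta)$.*

The right-hand side is bounded in $h$ when $\tanh\beta<b^{-1/2}$ [2, Theorem 1.4]. It is polynomial in $h$ when $\tanh\beta=b^{-1/2}$ [5, Theorem 1]. Both bounds therefore hold uniformly over all the models in Corollary 4.1.

## 5 Counterexamples

For two binary variables with correlation $\rho$, the eigenvalues of $-L$ are $0$, $1-|\rho|$, $1+|\rho|$ and $2$.

**Example 5.1 (Positive dependence is needed in Corollary 1.4).** Let $X$ and $Y$ be pairs of uniform signs with correlations $-1/2$ and $0$. Then $X\le_{sm}Y$, but $\tau(X)=2>1=\tau(Y)$.

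**Example 5.2 (Fixed marginals cannot be replaced by fixed fields).** Consider three spins with weight $\exp(\sigma_0\sigma_1+J\sigma_1\sigma_2+H\sigma_2)$. As $H\to\infty$, the generator converges to one in which every update sets $\sigma_2=+1$. This limit is block triangular, and its gap is $1-\rho(J)$, where
$$\rho(J)=\frac{\sinh2}{\sqrt{(\cosh2+1)(\cosh2+\cosh2J)}}$$
is the correlation of $\sigma_0$ and $\sigma_1$ given $\sigma_2=+1$. Since $\rho(1)<\rho(0)$, raising $J$ from $0$ to $1$ lowers the relaxation time when $H$ is large.

**Example 5.3 (Condition 2 in Theorem 1.3 cannot be omitted).** Let $Y_0,\dots,Y_3\in\{\pm1\}^n$ consist of $n$ independent copies of the Ising model on a path with four vertices and $\tanh J=\theta=1/4$. Under the coordinatewise monotone coupling, the expected Hamming distance decays at rate at least $1-2\theta$. Hence $\tau(Y)\le2$ by [8, Theorem 13.1].

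Define $X$ by condition 1, with $t_e=1/2$ on the middle edge and $t_e=1$ otherwise. Its law is the equal mixture of the law of $Y$ and the law with independent halves. Consider the indicators $f,f',f''$ of the events
$$\langle x_1,x_2\rangle>n\theta/2,\qquad\langle x_0,x_2\rangle>n\theta^2/2,\qquad\langle x_1,x_3\rangle>n\theta^2/2.$$
By the law of large numbers, each of them identifies the mixture component with probability tending to one. Thus $\mathrm{Var}f\to1/4$, while (1) gives
$$\mathcal E(f)\le\mathbb E(f-f')^2+\mathbb E(f-f'')^2\to0.$$
Therefore $\tau(X)\to\infty$.

## Appendix A Proofs

### A.1 Proofs of Section 2

**Proof of Lemma 2.1.** Each term in (1) is a minimum of linear functionals of $\mu$, which gives the first claim.

For the second claim, let $f$ depend only on the coordinates retained in $\nu$. The terms of $\mathcal E_\mu(f)$ for the other coordinates vanish. In each remaining term, the minimum is over a larger class than for $\nu$. Hence $\mathcal E_\mu(f)\le\mathcal E_\nu(f)$, and the two variances agree. ∎

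**Proof of Lemma 2.2.** Let $f\neq0$ be any increasing function with $Lf=-\lambda f$, and put $u_x=\partial_xf\ge0$. Let $\sigma^z$ denote $\sigma$ flipped at $z$. Applying $\partial_x$ to the eigenvalue equation and using (3) gives
$$(1-\lambda)u_x(\sigma)=\sum_{z\ne x}\frac{1-\sigma_zA_xm_z}{2}\big(u_x(\sigma^z)-u_x(\sigma)\big)+\sum_{z\sim x}(\partial_xm_z)\,A_xu_z .$$
The coefficients $1-\sigma_zA_xm_z$ and $\partial_xm_z$ are strictly positive.

Suppose that $u_x(\sigma)=0$. Then all terms on the right are nonnegative, so they all vanish. Repeating this argument gives $u_x\equiv0$, and then $u_z\equiv0$ for all $z\sim x$. Since $G$ is connected, $f$ is constant, which is impossible. So every increasing eigenfunction for $\lambda$ has strictly positive differences.

Let $\tilde f$ be an eigenfunction for $\lambda$ that is not a multiple of $f$. For a suitable real $c$, the function $f-c\tilde f$ is increasing and has a vanishing difference, a contradiction. Hence $\lambda$ is simple. Finally, $-f(-\sigma)$ is an increasing eigenfunction with the same norm as $f$, so it equals $f$. ∎

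### A.2 Proofs of Section 1

**Proof of Proposition 1.2.** Put $\lambda=\lambda(\mu_1)$. Write $\mathcal E_t$ and $\mathrm{Var}_t$ for the quantities under $\mu_t$, and $\|\cdot\|$ for the norm of $L^2(\mu_0)$. Fix $f$ and take its orthogonal decomposition
$$f=c+f_1+f_2+f_{12}.$$
Here $f_i$ is centred and depends only on $\sigma_{V_i}$, and $f_{12}$ integrates to zero under each of $\nu_1$ and $\nu_2$.

*Step 1: the independent model.* By Lemma 2.1, both $\nu_1$ and $\nu_2$ have gap at least $\lambda$. Apply the Poincaré inequality in each block with the other block fixed. This gives
$$\mathcal E_0(f)\ge\lambda\big(\|f_1\|^2+\|f_{12}\|^2\big)+\lambda\big(\|f_2\|^2+\|f_{12}\|^2\big)=\lambda\,\mathrm{Var}_0f+\lambda\|f_{12}\|^2.\tag{4}$$

*Step 2: the mixed difference.* Since $\mu_0$ and $\mu_1$ have the same block marginals, $g$ is orthogonal to $c+f_1+f_2$. Therefore
$$m:=\int f\,d\mu_1-\int f\,d\mu_0=\int gf_{12}\,d\mu_0,\qquad m^2\le\|g\|^2\|f_{12}\|^2.\tag{5}$$

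*Step 3: interpolation.* We have $\mu_t=(1-t)\mu_0+t\mu_1$. Lemma 2.1 and the law of total variance yield
$$\mathcal E_t(f)\ge(1-t)\mathcal E_0(f)+t\,\mathcal E_1(f),$$
$$\mathrm{Var}_tf=(1-t)\mathrm{Var}_0f+t\,\mathrm{Var}_1f+t(1-t)m^2.$$
Combining these with $\mathcal E_1(f)\ge\lambda\mathrm{Var}_1f$, (4) and (5), we obtain
$$\mathcal E_t(f)-\lambda\mathrm{Var}_tf\ge\lambda(1-t)\big(\|f_{12}\|^2-tm^2\big)\ge\lambda(1-t)\big(1-t\|g\|^2\big)\|f_{12}\|^2\ge0.$$
Thus $\lambda(\mu_t)\ge\lambda$. ∎

**Proof of Theorem 1.3.** Enumerate the edges as $e_1,\dots,e_d$. Let $\mu^{(r)}$ be the distribution (2) that has the bivariate laws of $X$ on $e_1,\dots,e_r$ and those of $Y$ on the other edges. It is well defined because the univariate marginals agree. Then $\mu^{(0)}$ is the law of $Y$ and $\mu^{(d)}$ is the law of $X$.

Cut the tree at $e_r=ij$. The two distributions $\mu^{(r-1)}$ and $\mu^{(r)}$ have the same marginals $\nu_1,\nu_2$ on the two components. With $g=k^Y_{ij}-1$, formula (2) and condition 1 give
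$$\mu^{(r-1)}=(1+g)\,\nu_1\otimes\nu_2,\qquad\mu^{(r)}=(1+t_{e_r}g)\,\nu_1\otimes\nu_2.$$
Moreover, $\|g\|^2=\varphi^2(Y_i,Y_j)$. By condition 2 and Proposition 1.2, $\tau(\mu^{(r)})\le\tau(\mu^{(r-1)})$. Chaining these inequalities proves the theorem. ∎

**Proof of Corollary 1.4.** The assumptions give equal marginals and $0\le\rho^X_e\le\rho^Y_e$ on each edge. Take $t_e=\rho_e^X/\rho_e^Y$, or $t_e=0$ if both vanish. Since $\varphi^2(Y_i,Y_j)=(\rho_e^Y)^2\le1$, Theorem 1.3 applies. ∎

For strict monotonicity, we use the following lemma.

**Lemma A.1.** *Let $\lambda(t)$ be the gap at $J_e=t$, with the other couplings fixed. If $\lambda$ is nonincreasing on $[0,\infty)$ and $\lambda(t)<\lambda(0)$ for all $t>0$, then $\lambda$ is strictly decreasing.*

**Proof.** Otherwise $\lambda$ equals a constant $c\in(0,\lambda(0))$ on an interval. The real analytic function $t\mapsto\det(L_t+c)$ vanishes there, so it vanishes identically. Hence $c$ is an eigenvalue of $-L_0$, which contradicts $0<c<\lambda(0)$. ∎

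**Proof of Theorem 1.5.** Let $e=uv$. Let $V_1$ be the component of $u$ in $G-e$, let $V_2=V\setminus V_1$, and let $\nu_1,\nu_2$ be the Ising measures on these two parts. The spins $\sigma_u$ and $\sigma_v$ are centred, so
$$\mu_J=(1+\theta\sigma_u\sigma_v)\,\nu_1\otimes\nu_2,\qquad\theta=\tanh J_e.$$
For $0\le\theta<\theta'<1$, apply Proposition 1.2 with $g=\theta'\sigma_u\sigma_v$ and $t=\theta/\theta'$. Since $\|g\|^2<1$, monotonicity follows.

Now let $G$ be connected and let the other couplings be positive. By symmetry, assume that $\lambda(0)=\lambda(\nu_1)$. Let $f$ be the eigenfunction for $\nu_1$ from Lemma 2.2, and let $J_e>0$. The variance of $f$ is the same under $\mu_J$ and $\nu_1$, and no term of (1) is larger under $\mu_J$.

The term for $z=u$ is strictly smaller. Indeed, its unique minimizer under $\mu_J$ is $A_uf+m_u\partial_uf$. This function depends on $\sigma_v$ because $\partial_uf>0$, whereas the minimizer under $\nu_1$ does not. Hence $\lambda(J_e)<\lambda(0)$, and Lemma A.1 completes the proof. ∎

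**Proof of Corollary 1.6.** For $\beta\le\beta'$, raise the couplings one at a time. Theorem 1.5 gives $\tau(T_h^b,\beta)\le\tau(T_h^b,\beta')$ for every $h$. Take logarithms and pass to the limit. ∎

### A.3 Proofs of Section 3

**Proof of Proposition 3.1.** Let $e=xy$, and let $\mu_t$ be the Ising measure at $J_e=t$. It is proportional to $(1+\tanh(t)\sigma_x\sigma_y)\mu_0$. Hence $\mu_t=\gamma\mu_s+(1-\gamma)\mu_u$ for some $\gamma\in[0,1]$.

Apply Lemma 2.2 to a slowest component of the graph of positive couplings. It shows that the gap of $\mu_t$ is attained by an odd function $f$. This function is centred under all three measures, so Lemma 2.1 gives
$$\lambda(t)\,\mathbb E_tf^2=\mathcal E_t(f)\ge\gamma\,\mathcal E_s(f)+(1-\gamma)\mathcal E_u(f)\ge\min\{\lambda(s),\lambda(u)\}\,\mathbb E_tf^2.$$
For the last assertion, take $s=0$. If $\tau(0)\le\tau(u)$, then $\tau(t)\le\tau(u)$ for all $t\le u$. The converse is immediate. ∎

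**Proof of Theorem 3.2.** Let $e=xy$. In Steps 1–4, we assume that $J_e\in(0,\varepsilon]$ as well. Put $\eta=1/(4K^2)$, so that $\varepsilon=\eta/(4K)$ and
$$\sum_{n\ge2}(K\eta)^n\le\eta/2,\qquad\sum_{n\ge1}(K\varepsilon)^n\le\eta/2.\tag{6}$$
Testing (1) with a single spin shows that $\lambda\le1$.

Let $f$ be the eigenfunction from Lemma 2.2, and put $\ell(h)=\mathbb E_\mu[fh]$. By reversibility, $\ell$ is a left eigenvector of $L$. Let $\psi_a$ be the coefficient of $\sigma_a$ in the expansion of $f$ in the monomials $\sigma_A=\prod_{v\in A}\sigma_v$, and put $\chi_a=\ell(\sigma_a)$.

Both vectors are strictly positive. Indeed, $\psi_a$ is the uniform average of $\partial_af$. Further, $f-c\sigma_a$ is increasing for small $c>0$, so the FKG inequality gives $\chi_a\ge c$.

*Step 1: reduction to linear functions.* We work in the span of the $\sigma_A$ with $|A|$ odd. By (3), $L=W-N$, where
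$$N\sigma_A=|A|\sigma_A,\qquad W\sigma_A=\sum_{z\in A}m_z\sigma_{A\setminus z}.$$
Let $P$ retain the monomials with $|A|=1$. Let $R$ annihilate these monomials and multiply every other $\sigma_A$ by $(|A|-\lambda)^{-1}$. The eigenvalue equations imply $f=Pf+RWf$ and $\ell=\ell P+\ell WR$.

Write $\tanh w=\sum_{k\text{ odd}}c_kw^k$, where $c_1=1$ and $|c_k|\le1$. In the $\ell^1$ norm of coefficients, $\|W\sigma_A\|\le2\Delta\varepsilon|A|$. Hence $\|WR\|\le3\Delta\varepsilon<1$, and
$$f=\sum_{k\ge0}(RW)^kPf,\qquad\ell=\sum_{j\ge0}\ell P(WR)^j.\tag{7}$$
The eigenvalue equations also give
$$(1-\lambda)Pf=PWf,\qquad(1-\lambda)\ell P=\ell WP.\tag{8}$$
Since $\lambda$ is simple, it is differentiable in $J_e$, and
$$-\frac{\partial\lambda}{\partial J_e}\,\mathbb E_\mu f^2=\ell\Big(\frac{\partial W}{\partial J_e}f\Big).\tag{9}$$

*Step 2: histories.* A *history* $H$ from $a$ to $b$ consists of the following data:

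- sets $A_0=\{a\},A_1,\dots,A_s=\{b\}$, where $s\ge1$ and $|A_i|\ge3$ for $0<i<s$;
- for each $i\in\{1,\dots,s\}$, a centre $z_i\in A_{i-1}$ and a word $v_1\cdots v_{k_i}$ of odd length in the neighbours of $z_i$, such that $A_i=A_{i-1}\triangle\{z_i\}\triangle\{v_1\}\triangle\cdots\triangle\{v_{k_i}\}$.

Each letter $v$ of the $i$-th word contributes one copy of the edge $z_iv$. Let $n(H)$ be the number of these copies, and let $J^H$ be the product of their couplings. Put
$$c(H)=\prod_{i=1}^sc_{k_i}\prod_{i=1}^{s-1}(|A_i|-\lambda)^{-1}.$$
Inserting (7) into (8) and (9) and expanding each $m_z$, we obtain
$$(1-\lambda)\psi_b=\sum_a\sum_{H:a\to b}c(H)J^H\psi_a,\qquad(1-\lambda)\chi_a=\sum_b\sum_{H:a\to b}c(H)J^H\chi_b,\tag{10}$$
$$-\frac{\partial\lambda}{\partial J_e}\,\mathbb E_\mu f^2=\sum_{a,b}\sum_{H:a\to b}c(H)\frac{\partial J^H}{\partial J_e}\,\psi_a\chi_b.\tag{11}$$
The histories with $n(H)=1$ are the oriented edges of $G$, and they have $c(H)=1$.

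We need two properties of histories. First, the edge copies of $H$ form a connected multigraph containing $a$, since each centre is $a$ or an endpoint of an earlier copy. Its set of vertices of odd degree is $\{a\}\triangle\{b\}$. Thus *the edge copies of $H$ can be arranged into an Euler trail from $a$ to $b$.*

Second, for each vertex $v$ and each $n\ge1$,
$$\sum_{H\text{ touches }v,\ n(H)=n}n\,|c(H)|\le K^n.\tag{12}$$
To see this, count the choices that determine $H$:

- The starting vertex lies within distance $n$ of $v$, which leaves at most $(\Delta+1)^n$ choices.
- There are at most $2^n$ choices for the word lengths.
- Given the centres, there are at most $\Delta^n$ choices for the letters.
- The first centre is determined. For $i\ge2$, the $|A_{i-1}|$ choices of $z_i$ and the factor $(|A_{i-1}|-\lambda)^{-1}$ together contribute at most $3/2$.

With $n\le2^n$, this proves (12). It also shows that (10) and (11) converge absolutely.

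*Step 3: a Harnack inequality.* We claim that every walk from $a$ to $v$ with edges $e_1,\dots,e_n$ satisfies
$$\psi_a\prod_{i=1}^nJ_{e_i}\le\eta^n\psi_v,\qquad\chi_a\prod_{i=1}^nJ_{e_i}\le\eta^n\chi_v.\tag{13}$$
Evaluate (10) at a maximum of $\psi$. By (12) and (6), this gives $0\le1-\lambda\le\eta/2$.

Let $\psi_v^*$ be the maximum of $\psi_a\prod_i(J_{e_i}/\eta)$ over all walks ending at $v$, including the empty walk. The maximum is attained because all couplings are smaller than $\eta$.

Suppose that $\psi^*\ne\psi$. Choose a vertex where $\psi^*>\psi$ and a shortest maximizing walk to it, and let $av$ be the first edge of this walk. By maximality, $\psi^*_v=\psi_aJ_{av}/\eta$. By minimality of the length, $\psi_v^*>\psi_v$.

For a history from any vertex $a'$ to $v$, its Euler trail gives $\psi_{a'}J^H\le\eta^{n(H)}\psi_v^*$. In (10), the terms with $n(H)=1$ are positive, and one of them equals $\eta\psi_v^*$. Therefore
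$$\frac\eta2\,\psi_v\ge(1-\lambda)\psi_v\ge\eta\psi^*_v-\sum_{n\ge2}(K\eta)^n\psi_v^*\ge\frac\eta2\,\psi_v^*,$$
a contradiction. This proves the first inequality in (13). The second follows in the same way from the second equation in (10), with the Euler trails reversed.

*Step 4: the sign of the derivative.* Put $S=\psi_x\chi_y+\psi_y\chi_x>0$. The histories with $n(H)=1$ contribute exactly $S$ to (11).

Let $H$ be a history from $a$ to $b$ with $n(H)=n\ge2$. The derivative $\partial J^H/\partial J_e$ is a sum of at most $n$ terms, one for each copy of $e$. Each term is the product of the couplings of the other $n-1$ copies.

Removing the chosen copy splits the Euler trail into two walks. One leads from $a$ to an endpoint of $e$, and the other leads from the opposite endpoint to $b$. Apply (13) for $\psi$ to the first walk and for $\chi$ to the reversed second walk. This gives
$$\psi_a\chi_b\,\frac{\partial J^H}{\partial J_e}\le n\,\eta^{n-1}S.$$
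Only histories touching $x$ contribute. By (12) and (6),
$$-\frac{\partial\lambda}{\partial J_e}\,\mathbb E_\mu f^2\ge S\Big(1-\sum_{n\ge2}K^n\eta^{n-1}\Big)\ge\frac S2>0.$$

*Step 5: arbitrary values of $J_e$.* By Step 4 and continuity, $\tau$ is strictly increasing in $J_e$ on $[0,\varepsilon]$. For $u>\varepsilon$, Proposition 3.1 gives $\tau(0)<\tau(\varepsilon)\le\max\{\tau(0),\tau(u)\}$. Hence $\tau(u)>\tau(0)$ for all $u>0$. A second application of Proposition 3.1, with $s=0$, shows that $\tau$ is nondecreasing on $[0,\infty)$. Lemma A.1 gives strictness. ∎

### A.4 Proof of Section 4

**Proof of Corollary 4.1.** Flipping all spins on one side of an edge changes the sign of its coupling and preserves the spectrum of the generator. So we may assume that $J\ge0$.

Embed $T$ in $T_h^b$ and give the additional edges coupling zero. By Lemma 2.1, this does not decrease the relaxation time. By Theorem 1.5, neither does raising all couplings to $\beta$. ∎
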